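\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\AG}{\mathrm{AG}}

\title{Asymptotically optimal coverings from a sum of squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(v,k,t)$ \emph{covering} is a collection of $k$-subsets of a $v$-set, its
\emph{blocks}, which between them contain all the $t$-subsets. It needs at
least $\binom vt/\binom kt$ blocks, and R\"odl proved this asymptotically
sharp for fixed $k$ and~$t$. Gordon, Kuperberg, Patashnik, and Spencer showed,
by comparison with a branching process, that the random greedy algorithm
attains the bound with relative error $O((\log v)^{-1/D})$, where
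$D=\binom kt-1$.

This paper proves their theorem, error term included, by differentiating one
sum of squares. The proof needs no trees, couplings, nibbles, or concentration
inequalities. With one more elementary inequality, the same calculation gives
relative error $O(v^{-1/D})$ whenever $D\ge3$.
\end{abstract}

\section{Introduction}

Fix $k>t\ge1$, and write $C(v,k,t)$ for the least number of blocks in a
$(v,k,t)$ covering. A block holds $\binom kt$ of the $t$-sets, so
\[
C(v,k,t)\ \ge\ \binom vt\Big/\binom kt .
\]
The ratio of a covering's size to this bound is its \emph{density}. Settling a
conjecture of Erd\H{o}s and Hanani~\cite{EH}, R\"odl~\cite{Rodl} proved that
density $1+o(1)$ can be achieved as $v\to\infty$. The main theorem of Gordon,
Kuperberg, Patashnik, and Spencer~\cite{GKPS} is that the random greedy
algorithm achieves it. From this they deduce the same for a faster
construction based on affine geometries.

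This paper gives a simpler proof. Section~\ref{s:review} recalls the two
constructions. Section~\ref{s:greedy} treats the greedy one: the whole proof
of the main theorem is in Sections \ref{ss:model} and~\ref{ss:square}, and
Section~\ref{ss:error}, on which nothing else depends, improves the error term.
Section~\ref{s:induced} deduces the result for the geometric construction.

Without its error term, the main theorem is a case of a result of
Spencer~\cite{Spencer} and of R\"odl and Thoma~\cite{RT}. The simplest earlier
proof we know is Spencer's, which \cite{GKPS} follows. It grows a tree of
dependencies backwards in time, shows that the tree decides whether a $t$-set
is covered, bounds the chance that branches collide, passes to a limiting
branching process, and solves that process. The analyses of
Grable~\cite{Grable}, Wormald~\cite{Wormald}, and Bennett and Bohman~\cite{BB}
go forwards instead, and use large-deviation estimates to keep every degree
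near its predicted value throughout. Our observation is that the \emph{mean
square} deviation of the degrees satisfies a differential inequality by itself,
so that no individual degree has to be controlled.

Several ingredients are borrowed. Continuous time and the limiting function $P$
come from \cite{Spencer,GKPS}, and Spencer~\cite{RealTime} follows a modified
algorithm forwards in continuous time. Estimate~\eqref{e:rate} is the usual
expected change of a degree, as in~\cite{BB}. Second moments of degrees are
used within each round of the nibble~\cite{FR,AS}, and combining a mean square
with Gronwall's inequality is a standard route to mean-field
limits~\cite{Sznitman}.

\section{The Two Constructions}
\label{s:review}

Both algorithms are those of~\cite{GKPS}.

\subsection{Greedy Coverings}

\begin{algorithm}[Random greedy covering]\label{a:greedy}\leavevmode
\begin{enumerate}
\item Examine the $k$-sets in uniformly random order, accepting each one that
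shares no $t$-set with a block accepted earlier.
\item For each $t$-set left uncovered, add a block containing it.
\end{enumerate}
\end{algorithm}

Throughout, put
\[
n=\binom vt,\qquad r=D+1=\binom kt,\qquad d=\binom{v-t}{k-t},\qquad
\epsilon=\frac{k-t}{v-t}.
\]
If Step~1 leaves a fraction $\rho$ of the $t$-sets uncovered, there are at most
$(1-\rho)n/r+\rho n$ blocks in all, so the density is at most $1+D\rho$.

We shall use three facts. Each $k$-set contains $r$ of the $t$-sets; each
$t$-set lies in $d$ of the $k$-sets; and two distinct $t$-sets lie together in
at most $\binom{v-t-1}{k-t-1}=\epsilon d$ of the $k$-sets.

\subsection{Induced Coverings}

Here $t\ge2$ and $v$ is large. Let $\ell=\frac19v^{1-1/t}$, and use Bertrand's
postulate to find a prime $p$ with $4\ell\le(v-t)/p\le8\ell$. Then
$v<p^t=O(v)$. The affine space $\AG(t,p)$ has $p(p^t-1)/(p-1)$ hyperplanes, of
$p^{t-1}$ points each, and any $t$ points lie in one of them.

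\begin{algorithm}[Induced covering]\label{a:induced}\leavevmode
\begin{enumerate}
\item Store a greedy $(m,k,t)$ covering for each $m$ with $\ell<m<9\ell$.
\item Embed the $v$-set in $\AG(t,p)$ by a uniformly random injection.
\item For each hyperplane, let $m$ be the number of embedded points it holds.
If $\ell<m<9\ell$, copy the stored covering onto those points. Otherwise add
one block for each of their $t$-subsets.
\end{enumerate}
\end{algorithm}

\section{Greedy Coverings Meet R\"odl's Bound}
\label{s:greedy}

The following is Theorem~3 of~\cite{GKPS}, with the error term of their
Corollary~2.

\begin{theorem}\label{t:greedy}
Let $k$ and $t$ be fixed. As $v\to\infty$, the expected density of the covering
built by Algorithm~\ref{a:greedy} is $1+O\bigl((\log v)^{-1/D}\bigr)$.
\end{theorem}

We first put the algorithm in continuous time, and then compute one derivative.

\subsection{The Markov Chain}
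\label{ss:model}

Examine the $k$-sets at independent exponential times of mean~$d$; this orders
them uniformly. Call a $k$-set \emph{available} if none of its $t$-sets is
covered. An available $k$-set has not yet been examined, so the family of
uncovered $t$-sets is a finite Markov chain in which each available $k$-set is
accepted at rate $1/d$. In this section \emph{$T$ and $U$ range over uncovered
$t$-sets, and $K$ and $B$ over available $k$-sets}.

If $F$ is a function of the state that depends smoothly on the time $\tau$,
then, by the forward equation, $(\E F)'$ is the expectation of the \emph{drift}
\[
\frac{\partial F}{\partial\tau}
+\frac1d\sum_B(\text{the change in $F$ if $B$ is accepted}).
\]

The \emph{degree} $X_T=\frac1d\,\#\{K:K\supset T\}$ lies in $[0,1]$, and is the
rate at which $T$ gets covered. Each $K\supset T$ can also be lost through its
$D$ other $t$-sets, which suggests comparing $X_T$ with the solution of
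$y'=-Dy^2$, $y(0)=1$. So define
\[
y=\frac1{1+D\tau},\qquad Z_T=X_T-y,\qquad
u=\frac1n\,\E\sum_T1,\qquad V=\frac1n\,\E\sum_TZ_T^2 .
\]
Thus $u(\tau)$ is the expected uncovered fraction, $u(0)=1$, and $V(0)=0$.

\subsection{The Sum of Squares}
\label{ss:square}

\begin{claim}
$V'\le V+O(\epsilon)$, where the implied constant depends only on~$r$.
\end{claim}

\begin{proof}[Proof of claim]
Fix the state and $T$. For $B\not\supset T$, let $J_B$ be the drop in $X_T$ if
$B$ is accepted. Each of the $r$ $t$-sets of $B$ lies with $T$ in at most
$\epsilon d$ of the $k$-sets, so $0\le J_B\le r\epsilon$. Put
$R_T=\frac1d\sum_{B\not\supset T}J_B$.

Now $d^2R_T$ counts the pairs $K\supset T$, $B\not\supset T$ that share a
$t$-set. For a given $K$, estimate the number of such $B$ by
$\sum_{U\subset K,\,U\ne T}dX_U$. Any $B$ sharing exactly $j\ge1$ $t$-sets with
$K$ is counted $j-1$ times too often, whether or not it contains $T$, and
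$\sum_B(j-1)\le\sum_B\binom j2\le\binom r2\epsilon d$. Hence
\begin{equation}\label{e:rate}
0\ \le\ \frac1d\sum_{K\supset T}\ \sum_{U\subset K,\,U\ne T}X_U\ -\ R_T
\ \le\ \binom r2\epsilon X_T .
\end{equation}
In particular $R_T\le D$. With $S_K=\sum_{U\subset K}Z_U$ the inner sum is
$Dy-Z_T+S_K$, so
\[
R_T=(Dy-Z_T)X_T+\frac1d\sum_{K\supset T}S_K+O(\epsilon X_T).
\]

The term $Z_T^2$ changes in three ways: $y$ moves, $T$ is covered and the term
disappears, or $X_T$ drops. Its drift is therefore
\begin{align*}
&2Dy^2Z_T-X_TZ_T^2+\frac1d\sum_{B\not\supset T}\bigl(J_B^2-2J_BZ_T\bigr)\\
&\qquad=2Z_T(Dy^2-R_T)-X_TZ_T^2+O(\epsilon R_T)\\
&\qquad=(X_T-2Dy)Z_T^2-\frac2d\sum_{K\supset T}Z_TS_K+\eta_T,
\end{align*}
where $\eta_T=O(\epsilon X_T|Z_T|+\epsilon R_T)=O(\epsilon)$. When we sum
over~$T$, the cross terms form squares:
\begin{equation}\label{e:main}
V'=\frac1n\,\E\Bigl[\,\sum_T(X_T-2Dy)Z_T^2-\frac2d\sum_KS_K^2
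+\sum_T\eta_T\Bigr].
\end{equation}
Discard those squares and use $X_T-2Dy\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:greedy}]
Integrating the claim gives $V=O(\epsilon e^\tau)$. Since $T$ is covered at
rate $y+Z_T$, we have $u'=-yu-\frac1n\E\sum_TZ_T$, so by Cauchy--Schwarz
\begin{equation}\label{e:u}
|u'+yu|\le\sqrt{uV}\le\sqrt V .
\end{equation}
Let $P=(1+D\tau)^{-1/D}$. Then $P'=-yP$, so $(u/P)'\le\sqrt V/P$. As $P$ is
decreasing,
\[
u(\tau)\ \le\ P(\tau)+\int_0^\tau\!\sqrt V
\ =\ (1+D\tau)^{-1/D}+O\bigl(\sqrt{\epsilon e^\tau}\,\bigr).
\]
At $\tau_0=\frac12\ln v$ the last term is $O(v^{-1/4})$. The expected density
is at most $1+Du(\tau_0)$, which is $1+O((\log v)^{-1/D})$.
\end{proof}

The proof ignores everything after time $\tau_0$, so it also yields the
early-abort algorithm of~\cite{GKPS}.

\begin{corollary}\label{c:abort}
Theorem~\ref{t:greedy} remains true if Step~1 is cut off at time $\tau_0$. The
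algorithm then needs expected time $O(v^t\log v)$ and space $O(v^t)$.
\end{corollary}

\begin{proof}
Examining a $k$-set again has no effect, so each may be examined at all the
times of a Poisson process of rate $1/d$. Up to time $\tau_0$ this amounts to
drawing independent uniform $k$-sets, their number being Poisson with mean
$\tau_0\binom vk/d=\tau_0n/r$. Each draw takes $O(1)$ operations on a table of
the $t$-sets.
\end{proof}

\subsection{Improving the Error Term}
\label{ss:error}

It was conjectured in~\cite{GKPS} that the true error has order $v^{-(k-t)/D}$.
For $t\ge2$ this is now known, by much longer arguments. The exponent is due to
Bohman, Frieze, and Lubetzky~\cite{BFL} for $(k,t)=(3,2)$ and to Joos and
K\"uhn~\cite{JK} in general, and Keevash~\cite{Keevash} has found the leading
constant (for $(3,2)$ see also~\cite{OpenAI}). Keeping the squares
in~\eqref{e:main} gives a quick proof of the following bound, which has the
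conjectured order when $k=t+1$.

\begin{theorem}\label{t:power}
If $D\ge3$, the expected density of the covering built by
Algorithm~\ref{a:greedy} is $1+O(v^{-1/D})$.
\end{theorem}

The squares enter through an inequality for a single block.

\begin{lemma}
Let $r=D+1\ge4$ and $\kappa=12r/25$. If $z_1,\dots,z_r>-1$, then
\[
\sum_iz_i^2-2\Bigl(\sum_iz_i\Bigr)^2\ \le\ \kappa\sum_i\frac{z_i^2}{1+z_i}.
\]
\end{lemma}

\begin{proof}
Let $g(z)=z^2\bigl(1-\kappa/(1+z)\bigr)$, and let $a$ and $-b$ be the sums of
the positive and of the negative $z_i$. We need $\sum g(z_i)\le2(a-b)^2$. If
$1+a\le\kappa$, every $g(z_i)$ is at most~$0$. Otherwise the positive $z_i$
contribute at most $g(a)$. Also $a>0$, so at most $D$ of the $z_i$ are
negative, and $b<D$. On $(-1,0]$ we have $g''=2-2\kappa/(1+z)^3<0$, so by
Jensen's inequality (padding with zeros) the negative $z_i$ contribute at most
$Dg(-b/D)$. As $D\ge3$, it is enough to show that
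\begin{equation}\label{e:two}
a^2+\frac{b^2}3-2(a-b)^2\le\kappa Q,
\qquad\text{where}\quad Q=\frac{a^2}{1+a}+\frac{b^2}{D-b}.
\end{equation}
If $a\le b$, the left side is at most $(a+b)^2/3$, while Cauchy--Schwarz gives
$Q\ge(a+b)^2/r$. If $a>b$, it gives
\[
Q\ \ge\ \frac{ab}{1+b}+\frac{b^2}{D-b}\ \ge\ \frac{(\sqrt{ab}+b)^2}r
\ \ge\ \frac{ab+3b^2}r ,
\]
and the right side of~\eqref{e:two} exceeds the left by at least
$(a-\frac{44}{25}b)^2+\frac{17}{1875}b^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:power}]
The $t$-sets of an available $K$ have positive degree, so the lemma applies to
their values $Z_T/y$. Summing over $K$,
\[
\sum_TX_TZ_T^2-\frac2d\sum_KS_K^2
=\frac1d\sum_K\Bigl(\sum_{T\subset K}Z_T^2-2S_K^2\Bigr)
\le\frac{\kappa y}d\sum_K\sum_{T\subset K}\frac{Z_T^2}{X_T}
\le\kappa y\sum_TZ_T^2 .
\]
Summing~\eqref{e:rate} gives $\sum_TR_T\le D\sum_TX_T^2$, whence
$\sum_T\eta_T=O\bigl(\epsilon\sum_T(Z_T^2+y^2)\bigr)$. Put $\gamma=r-2-\kappa$,
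which is positive because $r\ge4$. Then $\kappa-2D=-(r+\gamma)$,
and~\eqref{e:main} gives
\[
V'\le-(r+\gamma)yV+c\epsilon(V+y^2u)
\]
for some positive $c=c(r)$. Choose $A=A(r)\ge1$ with $2c/A+A^{-1/2}<\gamma$. We
may assume $A^2\epsilon<1$. Let $\tau_1$ be the time at which $y=A^2\epsilon$.

We show that $V/(yu)<A\epsilon$ on $[0,\tau_1]$. (Note that $u>0$, since the
chain may not have moved.) This holds at time~$0$. At a first time of equality,
the last display and~\eqref{e:u} would give
\[
\frac{V'}V\ \le\ -\Bigl(r+\gamma-\frac{2c}A\Bigr)y
\ <\ -\bigl(r+A^{-1/2}\bigr)y
\ \le\ -ry-\sqrt{A\epsilon y}\ \le\ \frac{(yu)'}{yu}.
\]
So $V/(yu)$ would have negative derivative there, which is impossible.

By~\eqref{e:u}, then, $(\ln(u/P))'\le\sqrt{A\epsilon y}$ on $[0,\tau_1]$. The
integral of the right side is at most $2/(D\sqrt A)<1$. Hence
$u(\tau_1)\le eP(\tau_1)=e(A^2\epsilon)^{1/D}=O(v^{-1/D})$.
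\end{proof}

Only the three facts of Section~\ref{s:review} were used. So for $r\ge4$, in
any $d$-regular $r$-uniform hypergraph with codegrees at most $\epsilon d$,
random greedy matching leaves an expected fraction $O_r(\epsilon^{1/(r-1)})$ of
the vertices uncovered. The exponent is twice that in the high-probability
bound of~\cite{BB}. For $\epsilon=1/d$ this is the bound that Alon, Kim, and
Spencer~\cite{AKS} obtained with a nibble; we have not found it proved for the
greedy algorithm in this generality.

\section{Induced Coverings Meet R\"odl's Bound}
\label{s:induced}

For completeness we deduce the second result of~\cite{GKPS}. The argument is
theirs, slightly shortened.

\begin{theorem}\label{t:induced}
Let $k>t\ge2$ be fixed. The expected density of the covering built by
Algorithm~\ref{a:induced} is $1+O\bigl((\log v)^{-1/D}\bigr)$.
\end{theorem}

\begin{proof}
Call a hyperplane \emph{good} if $\ell<m<9\ell$. The stored coverings are
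independent of the embedding. So by Theorem~\ref{t:greedy} a good hyperplane
costs on average at most $(1+\delta)/r$ blocks per $t$-set in it, where
$\delta=O((\log v)^{-1/D})$. Any other hyperplane costs one block per $t$-set.

A fixed $t$-set lands in a fixed hyperplane with probability at most $p^{-t}$,
so it lies on average in at most $p/(p-1)$ hyperplanes. Given that it lands in
a particular one, $m-t$ is hypergeometric with mean
$(v-t)(p^{t-1}-t)/(p^t-t)$, which is between $3\ell$ and $8\ell$ for large~$v$.
The variance is at most the mean, so by Chebyshev's inequality the hyperplane
fails to be good with conditional probability $O(1/\ell)$. The expected density
is therefore at most
\[
\frac p{p-1}\bigl(1+\delta+O(1/\ell)\bigr)=1+O\bigl((\log v)^{-1/D}\bigr).
\qedhere
\]
\end{proof}

\begin{corollary}
If the stored coverings are built as in Corollary~\ref{c:abort}, the same bound
holds, and Algorithm~\ref{a:induced} takes expected time and space $O(v^t)$.
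\end{corollary}

\begin{proof}
The proof above is unchanged. The stored coverings cost
$O(\ell^{t+1}\log\ell)=o(v^t)$. Testing $v$ points against $O(v)$ hyperplanes
costs $O(v^2)$, and the expected number of blocks written is $O(v^t)$.
\end{proof}

\end{document}
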